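\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Kvbar}{{\bar K_v}}
\newcommand{\Kab}{K^{\rm ab}}
\newcommand{\Et}{\tilde{E}}
\newcommand{\hhat}{\hat{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of a lower bound for canonical heights]
{A short proof of the lower bound for the canonical height on elliptic
curves over abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baker showed that on a CM elliptic curve over a number field $K$, the
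non-torsion points with coordinates in $\Kab$ have canonical height at
least an effective positive constant. We give a short proof which makes no
use of complex multiplication and so applies to every elliptic curve. The
characteristic polynomial of Frobenius at an auxiliary prime moves a given
point into a Galois module without $p$-torsion. This step replaces the
study of the Galois action on torsion points on which the earlier proofs
depend. We also deduce Baker's finiteness theorem for curves with
non-integral $j$-invariant.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsection}

Throughout, $E$ is an elliptic curve over a number field $K$. We write
$\hhat$ for its canonical height and $\Kab$ for the largest abelian
extension of $K$ in $\Kbar$. Our aim is a short proof of the following
statement.

\begin{theorem}
\label{maintheorem}
For every elliptic curve $E/K$ one can effectively compute a number $C>0$
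with the property that each $P\in E(\Kab)$ of infinite order satisfies
$\hhat(P)\geq C$.
\end{theorem}

For curves with complex multiplication this is the main theorem of Baker
\cite[Theorem~1.1]{Baker}. The lower bound for the remaining curves is due
to Silverman \cite{Silverman}.

\begin{remark}
A formula for $C$ is given in Theorem~\ref{precise}.
\end{remark}

Together with a classical argument about torsion points,
Theorem~\ref{maintheorem} also yields Baker's second result
\cite[Theorem~1.4]{Baker}.

\begin{theorem}
\label{maintheorem2}
If $j_E$ is not an algebraic integer, then the set
$\{P\in E(\Kab):\hhat(P)<C\}$ is finite for some $C>0$.
\end{theorem}

We now describe the earlier proofs and what ours takes from them. The common
model is the work of Amoroso--Dvornicich \cite{AD} and Amoroso--Zannier
\cite{AZ} on the multiplicative group. One fixes a place $v$ above a large
prime $p$ and forms a combination of conjugates of $P$ which is congruent
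to $0$ modulo $p$ at all places over $v$. Such a point has large height
unless it is zero. When $K(P)/K$ is ramified at $v$, the natural
combination is $p(\tau P-P)$ for a certain automorphism $\tau$ moving $P$.
The difficulty is that $\tau P-P$ may have order $p$. It has been overcome
in three ways.

\begin{itemize}
\item Baker \cite{Baker}, for CM curves, works with the canonical lift $F$
of Frobenius. He determines the action of inertia on $E[F^n]$ using
$p$-divisible groups, translates $P$ by a torsion point, and inducts on the
conductor.
\item Silverman \cite{Silverman}, for non-CM curves, uses Serre's open
image theorem to choose $p$ with $E(\Kab)[p]=0$. For a CM curve there may
be no such $p$. The extension to abelian varieties by Baker and Silverman
\cite{BS} keeps the division into CM and non-CM cases, and in the latter it
uses a theorem of Zarhin which rests on the work of Faltings.
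\item Jenvrin \cite{Jenvrin}, for CM curves, follows Amoroso, David and
Zannier \cite{ADZ} and first replaces $P$ by
$\sigma_2P-\sigma_1P-(g_2-g_1)P$, where $\sigma_i$ acts on the relevant
torsion as the integer $g_i$. The $\sigma_i$ come from an explicit open
image theorem for CM curves. A similar device occurs in Habegger
\cite{Habegger}.
\end{itemize}

The CM case also follows from Ratazzi's bound of Dobrowolski type
\cite{Ratazzi}. Ferraguti and Pagano \cite{FP} recently used
equidistribution to treat canonical heights of rational maps on $\Kab$; for
the maps coming from CM curves they appeal to \cite{Ratazzi}.

Our proof is closest to \cite{Silverman} and \cite{Jenvrin}. Silverman
introduced the operator $\theta=\sigma^2-a\sigma+q$, with $\sigma$ a
Frobenius element, to handle the unramified case. We apply the same
operator at a \emph{second} place, of residue characteristic different from
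$p$. Its image lies in the kernel of reduction there, so it has no
$p$-torsion. The image is also Galois stable, because the Galois group is
abelian. Thus the difficulty disappears once $P$ is replaced by $\theta P$.

This observation is the only ingredient for which we claim novelty. The
idea of modifying $P$ in advance comes from the third group of papers
above. The congruence in Lemma~\ref{congruencelemma} is that of \cite{AD},
which was carried over to elliptic curves in \cite{Baker,Silverman}. The
use of Weil heights in place of N\'eron local heights appears in \cite{BS},
where it is attributed to David. The resulting proof of
Theorem~\ref{maintheorem} consists of two lemmas and a chain of
inequalities. It uses no theory of complex multiplication, no open image
theorem, no $p$-divisible groups, no local heights and no induction.

\section{Background facts on heights and reduction}
\label{backgroundsection}

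Put $G=\Gal(\Kab/K)$ and $D=[K:\Q]$. Fix an equation
\[
y^2=x^3+a_4x+a_6
\]
for $E$ over the ring of integers of $K$, with discriminant $\Delta$. The
origin is $0=(0:1:0)$.

The absolute Weil height of an element $\alpha$ of a number field $L$ is
\[
h(\alpha)=\sum_w d_w\log\max(1,|\alpha|_w),
\qquad d_w=\frac{[L_w:\Q_w]}{[L:\Q]},
\]
where $w$ runs over the places of $L$ and $|\cdot|_w$ extends a standard
absolute value of $\Q$. We need two properties of $\hhat$.

\begin{itemize}
\item[(H1)] The function $\hhat$ is a nonnegative quadratic form on
$E(\Kbar)$, invariant under $\Gal(\Kbar/K)$, whose zeros are the torsion
points \cite[VIII.9]{AEC}. Hence $\|P\|:=\hhat(P)^{1/2}$ satisfies the
triangle inequality, and $\|nP\|=|n|\,\|P\|$ for $n\in\Z$.
\item[(H2)] There is an effectively computable $B$ such that
$\hhat(P)\geq\frac12h(x(P))-B$ for all nonzero $P\in E(\Kbar)$. By
\cite[Theorem~1.1]{Difference}, one may take
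$B=\frac18h(j_E)+\frac1{12}h(\Delta)+1$.
\end{itemize}

Call a finite place $v$ of $K$ \emph{good} if it does not divide
$30\Delta$. For each good $v$ we fix a $K$-embedding
$\Kbar\subset\Kvbar$, so that every element of $\Gal(\Kvbar/K_v)$ restricts
to an element of $G$. Let $\F_q$ be the residue field of $v$, so that
$q\geq7$, and let $\Et/\F_q$ be the reduced curve.

\begin{itemize}
\item[(R1)] Let $\OO$ be the valuation ring of a finite extension $K'$ of
$K_v$, and let $\mathfrak a$ be a proper ideal of $\OO$ containing a
uniformizer of $K_v$. Write points of $E(K')$ as $(X:Y:Z)$ with coordinates
in $\OO$, one of them a unit. Reducing the coordinates gives a homomorphism
$E(K')\to\Et(\OO/\mathfrak a)$. This holds because the equation defines a
group scheme over the valuation ring of $K_v$ \cite[IV.5.3]{ATAEC}.
\item[(R2)] The endomorphism $\pi(X:Y:Z)=(X^q:Y^q:Z^q)$ of $\Et$ satisfies
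\[
\pi^2-a\pi+q=0
\]
for an integer $a$ with $|a|\leq2\sqrt q$ \cite[V.1.1, V.2.3.1]{AEC}. As an
identity of morphisms, this holds on points with values in any
$\F_q$-algebra, reduced or not.
\item[(R3)] The kernel of the reduction map $E(\Kvbar)\to\Et(\bar\F_q)$
contains no nonzero torsion point of order prime to $q$
\cite[VII.3.1]{AEC}.
\end{itemize}

Finally, we use the local Kronecker--Weber theorem
\cite[Chapter~14]{Washington}: each finite abelian extension of $\Q_p$ lies
in $\Q_p(\zeta_m)$ for some $m$, where $\zeta_m$ is a primitive $m$th root
of unity. The valuation ring of $\Q_p(\zeta_m)$ is $\Z_p[\zeta_m]$, and $p$
generates its maximal ideal when $p\nmid m$.

\section{Preliminary Lemmas}
\label{lemmasection}

The first lemma will be applied at two different places. It makes no
assumption on ramification.

\begin{lemma}
\label{frobeniuslemma}
Let $v$ be a good place with residue field $\F_q$. There is an element
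$\theta_v\in\Z[G]$ with the following properties.
\begin{enumerate}
\item The group $M_v=\theta_vE(\Kab)$ reduces to $0$ in $\Et(\bar\F_q)$.
\item The group $M_v$ is $G$-stable, and it has no point of order $p$ for
any prime $p\nmid q$.
\item If $P\in E(\Kab)$ is non-torsion, then $0<\|\theta_vP\|<2q\|P\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma\in\Gal(\Kvbar/K_v)$ inducing the $q$th power map on
$\bar\F_q$, and put
\[
\theta_v=\sigma^2-a\sigma+q,
\]
with $a$ as in (R2). Reduction carries the action of $\sigma$ to that of
$\pi$, so (R2) gives (1).

Since $G$ is abelian, $g\theta_vP=\theta_vgP$ for all $g\in G$. Thus $M_v$
is $G$-stable, and the rest of (2) follows from (1) and (R3).

For (3), we use (H1) and $q\geq7$ to get
\[
\|\theta_vP-qP\|=\|\sigma^2P-a\sigma P\|\leq(1+2\sqrt q)\|P\|<q\|P\|.
\]
Both bounds now follow from the triangle inequality.
\end{proof}

The second lemma shows that, in the absence of $p$-torsion, any point of
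infinite order gives rise to a nonzero point whose conjugates are all
$p$-adically close to the origin.

\begin{lemma}
\label{congruencelemma}
Let $v$ be a good place with $K_v=\Q_p$. Let $M$ be a $G$-stable subgroup
of $E(\Kab)$ with no point of order $p$, and let $Q\in M$ be non-torsion.
Then there is a nonzero $R\in M$ such that
\[
\|R\|\leq2p\|Q\|
\qquad\text{and}\qquad
|x(gR)|_v\geq p^2\quad\text{for all }g\in G.
\]
\end{lemma}

\begin{proof}
The field $L=K(Q)$ is abelian over $K$, so $L\Q_p$ is abelian over $\Q_p$.
Let $m$ be the least positive integer with $L\subseteq\Q_p(\zeta_m)$, and
put $\OO=\Z_p[\zeta_m]$. We claim that some $\eta\in\Z[G]$ satisfies
\begin{equation}
\label{etaeqn}
\eta Q\neq0,\qquad \|\eta Q\|\leq2p\|Q\|,\qquad
\eta E(L)\text{ reduces to }0\text{ in }\Et(\OO/p\OO).
\end{equation}

If $p\nmid m$, then $p\OO$ is the maximal ideal, and $\eta=\theta_v$ works
by Lemma~\ref{frobeniuslemma}.

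If $p\mid m$, the minimality of $m$ gives $\tau\in\Gal(\Kvbar/K_v)$ which
fixes $\zeta_m^p$ and moves $Q$. Take $\eta=p(\tau-1)$. The point
$\tau Q-Q$ is a nonzero element of $M$, so $\eta Q\neq0$. The bound on
$\|\eta Q\|$ follows from (H1). Every $\alpha\in\OO$ has the form
$f(\zeta_m)$ with $f\in\Z_p[T]$, so
\[
(\tau\alpha)^p\equiv f(\tau\zeta_m^p)=f(\zeta_m^p)\equiv\alpha^p
\pmod{p\OO}.
\]
Applied to the coordinates of a point $S\in E(L)$, this says that the
reductions of $\tau S$ and $S$ in $\Et(\OO/p\OO)$ have the same image under
$\pi$. Their difference is therefore killed by $(a-\pi)\pi=p$. This proves
\eqref{etaeqn}.

Put $R=\eta Q$. For $g\in G$ we have $gQ\in E(L)$, so the nonzero point
$gR=\eta(gQ)$ reduces to $0$ modulo $p\OO$. That is, $gR=(X:1:Z)$ with
$X,Z\in p\OO$ and $Z\neq0$. The equation of $E$ reads
$Z(1-a_4XZ-a_6Z^2)=X^3$, whence $|Z|_v=|X|_v^3$ and
\[
|x(gR)|_v=|X/Z|_v=|X|_v^{-2}\geq p^2.\qedhere
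\]
\end{proof}

\section{Proof of Theorem~\ref{maintheorem}}
\label{proofsection}

Choose two good places $v$ and $v'$ of $K$ as follows:
\begin{enumerate}
\item $K_v=\Q_p$, where $p$ is so large that $A_p:=(\log p)/D-B$ is
positive;
\item $v'$ has residue field $\F_q$ with $p\nmid q$.
\end{enumerate}
Infinitely many primes split completely in $K$, so such places exist and
can be found by testing primes in turn. Theorem~\ref{maintheorem} is
therefore a consequence of the following explicit statement.

\begin{theorem}
\label{precise}
Every non-torsion point $P\in E(\Kab)$ satisfies
\[
\hhat(P)\geq\frac{A_p}{16\,p^2q^2}.
\]
\end{theorem}

\begin{proof}
Put $Q=\theta_{v'}P$. By Lemma~\ref{frobeniuslemma}, this is a non-torsion
point of the $G$-stable group $M_{v'}$, which has no point of order $p$.
Lemma~\ref{congruencelemma}, applied at $v$, gives a point $R\neq0$ with
\[
\|R\|\leq2p\|Q\|\leq4pq\|P\|.
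\]
The extension $K(R)/K$ is Galois, so each of its places $w$ above $v$ is
given by $\alpha\mapsto|g\alpha|_v$ for some $g\in G$. Hence
$|x(R)|_w\geq p^2$ for all $w\mid v$. Since
$\sum_{w\mid v}d_w=[K_v:\Q_p]/D=1/D$, property (H2) gives
\[
16\,p^2q^2\,\hhat(P)\geq\hhat(R)\geq\frac12h(x(R))-B
\geq\frac{\log p}{D}-B=A_p.\qedhere
\]
\end{proof}

\begin{remark}
We have not tried to optimize the constant. For CM curves, the formula in
\cite[Theorem~4.1]{Baker} has denominator $4p$ and an archimedean constant
in place of $B$, and the bound in \cite{Jenvrin} involves only $D$ and
$j_E$. We do not reproduce those values. If $\pi$ lifts to some
$F\in\End_K(E)$, as in \cite{Baker}, then $\|FQ\|=\sqrt p\,\|Q\|$. One may
then take $\eta=\sigma-F$ and $\eta=F(\tau-1)$ in the two cases of
Lemma~\ref{congruencelemma}, which lowers our denominator to $16pq^2$.
\end{remark}

\begin{remark}
The same argument proves the theorem of \cite{BS} for an abelian variety of
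dimension $n$. Embed it by a very ample symmetric line bundle, with origin
$(1:0:\cdots:0)$, and choose $B$ with $\hhat\geq h-B$. Call a place good if
the closure of the variety is an abelian scheme there and $q\geq9n^2$. The
characteristic polynomial $\Phi$ of Frobenius has constant term $q^n$. By
Weil's theorem, the absolute values of its coefficients sum to at most
$(1+\sqrt q)^{2n}<2q^n$. So Lemma~\ref{frobeniuslemma} holds for
$\theta_v=\Phi(\sigma)$, with the bound $2q^n$. Likewise \eqref{etaeqn}
holds with the bound $2p^n$, on taking $\eta=p^n(\tau-1)$ when $p\mid m$.
The point $R=(1:x_1:\cdots:x_N)$ has a coordinate $x_i\neq0$, and
$|x_i|_w\leq1/p$ for all $w\mid v$. Hence $h(R)\geq h(1/x_i)\geq(\log p)/D$,
and $\hhat(P)\geq A_p/(16(pq)^{2n})$.
\end{remark}

\section{Proof of Theorem~\ref{maintheorem2}}
\label{proofsection2}

By Theorem~\ref{maintheorem}, it remains only to see that $E(\Kab)$ has
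finite torsion subgroup. This is a known consequence of Serre's open image
theorem (see \cite[Section~4]{Silverman}), but for non-integral $j_E$ one
can argue directly. Step~1 below is taken from \cite[IV.2]{Serre}, and
Step~2 is the usual argument for Schinzel's theorem on abelian binomials
\cite{Schinzel}.

Let $v$ be a finite place with $|j_E|_v>1$. Enlarging $K$ only enlarges
$\Kab$, so we may suppose that $E$ is a Tate curve over $K_v$. Thus
$E(\Kvbar)\cong\Kvbar^*/t^\Z$ as Galois modules, for some $t\in K_v^*$ with
$\nu:=\ord_v(t)>0$ \cite[V.3.1, V.5.3]{ATAEC}. Also $\End(E)=\Z$, because
CM curves have integral $j$-invariant \cite[II.6.1]{ATAEC}.

\medskip
\noindent{\bf Step 1.} \emph{The finite cyclic subgroups of $E(\Kbar)$
stable under $\Gal(\Kbar/K)$ have order at most a constant $c$.}

Let $\Gamma$ be such a subgroup and put $E'=E/\Gamma$. Composition with an
isogeny $E'\to E$ embeds $\Hom(E,E')$ in $\End(E)=\Z$, so $\Hom(E,E')$ has
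a single generator $\phi$. The kernel of $k\phi$ contains $E[k]$, so it can
be finite cyclic only for $k=\pm1$. Hence $\Gamma=\ker\phi$ is determined
by the isomorphism class of $E'$. By Shafarevich's theorem, the curves
$K$-isogenous to $E$ fall into finitely many isomorphism classes
\cite[IX.6.2]{AEC}. So there are finitely many $\Gamma$.

\medskip
\noindent{\bf Step 2.} \emph{If $E[n]\subseteq E(\Kab)$, then $n$ divides
$r\nu$, where $r$ is the number of roots of unity in $K_v$.}

Choose $u\in\Kvbar$ with $u^n=t$. Its class modulo $t^\Z$ lies in $E[n]$,
and so is fixed by $\Gal(\Kvbar/K_v^{\rm ab})$. Conjugates of $u$ have the
same absolute value as $u$, so $u$ itself lies in $K_v^{\rm ab}$. Let
$\gamma\in\Gal(K_v^{\rm ab}/K_v)$, and write $\gamma\zeta_n=\zeta_n^k$. For
every $\delta$ in the same group, $\delta u/u$ is an $n$th root of unity,
and therefore
\[
\frac{\delta\gamma u}{\gamma u}=\gamma\Bigl(\frac{\delta u}{u}\Bigr)
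=\Bigl(\frac{\delta u}{u}\Bigr)^k.
\]
This says that $\gamma u/u^k$ lies in $K_v$. Its valuation $(1-k)\nu/n$ is
then an integer, so $\gamma$ fixes $\zeta_n^\nu$. As $\gamma$ was
arbitrary, $\zeta_n^\nu\in K_v$, and $n\mid r\nu$.

\medskip
To finish, let $N\geq1$ and write the Galois-stable group $H=E(\Kab)[N]$ as
$\Z/n\Z\times\Z/nn'\Z$. Then $H$ contains $E[n]$, and $nH$ is a
Galois-stable cyclic group of order $n'$. The two steps give
$|H|=n^2n'\leq(r\nu)^2c$. This bound does not depend on $N$, so the torsion
subgroup of $E(\Kab)$ is finite. \qed

\end{document}
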